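\documentclass{article}

\parskip \smallskipamount

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}

\title{Locality of the critical density of Activated Random Walks
on graphs of polynomial growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
On an infinite transitive graph, Activated Random Walks fixate below a
critical density and stay active above it.
We prove that this density is a local quantity at every graph of polynomial
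growth: if another transitive graph has the same ball of radius~$R$, then
the two critical densities differ by at most a negative power of~$\log R$,
uniformly in the sleep rate.
This is the counterpart, in polynomial growth, of Schramm's locality
conjecture for percolation.

Unlike in percolation, graphs of linear growth need not be excluded, so
the critical density of~$\Z^d$ is the limit of those of one-dimensional
cylinders.
We also show that the critical density is continuous in the jump
distribution, among symmetric distributions with a given finite support.
The proofs develop a one-dimensional block argument of Forien into a
two-sided finite-size criterion.
\end{abstract}

\par\noindent \emph{Keywords and phrases.} Activated random walks, phase
transition, locality, finite-size criterion.
\par\noindent MSC 2020 \emph{subject classifications.} 60K35, 82B26, 05C81.

\section{Introduction}

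The next two subsections recall the model and explain the question of
locality. The results are stated in Subsection~\ref{sec_results}, and
Section~\ref{sec_sketch} describes the arguments informally.

\subsection{Presentation of the model}

By a \emph{transitive graph} we mean an infinite, connected, locally
finite, vertex-transitive graph~$G$, in which we fix a root~$o$.
We write~$B(x,r)$ for the closed ball of radius~$r$ around~$x$,
and~$V(r)$ for its cardinality.
The graph has \emph{polynomial growth} if~$V(r)$ is bounded by a
polynomial in~$r$.

In the Activated Random Walk model, the sites of~$G$ initially carry
independent Poisson numbers of active particles, with mean~$\zeta$.
An active particle jumps at rate~$1$ according to a kernel~$P$, which is
that of the simple random walk unless we say otherwise.
When it is alone on its site, it also falls asleep at
rate~$\lambda\in(0,\infty]$.
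It then stays still until another particle lands on it.
We denote the law of the model by~$\PP_\zeta$.
The model is much studied as an example of self-organized criticality,
and we refer to~\cite{Rolla20,LS24} for background.

\subsection{Phase transition and locality}

The system \emph{fixates} if each site sees only finitely many jumps.
The critical density is
\[
\zeta_c(G)\ =\ \sup\big\{\zeta\geq 0\,:\,
\PP_\zeta(\text{the system fixates})=1\big\}\,.
\]
Its study began with~\cite{RS12} on~$\Z$ and with~\cite{ST18} on transitive
graphs.
On~$\Z^d$ it does not depend on the Poisson nature of the initial
condition~\cite{RSZ19}, and it is continuous in~$\lambda$~\cite{Taggi23}.
On~$\Z$ it is the limit density of the driven-dissipative
chain~\cite{HJJ24,For25}.
What is known about its dependence on the graph consists of bounds and of
asymptotics in extreme regimes, see for example~\cite{ST18,JKM25,KM25}.

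It is natural to ask whether~$\zeta_c(G)$ can be read, up to a small error,
on a large ball of~$G$.
For the critical probability of percolation, this is Schramm's locality
conjecture~\cite{BNP11}.
Its prototype is the slab theorem of Grimmett and Marstrand~\cite{GM90}.
It was proved for Abelian Cayley graphs in~\cite{MT17}, for graphs of
polynomial growth in~\cite{CMT23}, and in general in~\cite{EH23}.
We know of no result of this kind for Activated Random Walks, even for
cylinders converging to~$\Z^2$.

One has to certify both fixation and activity by an experiment in a
bounded region.
In one direction and on the line, such a certificate is provided by the
following result of Forien, which is our starting point.

\begin{theorem}[\cite{For24}]
\label{thm_forien}
Consider the model on~$\Z$ with nearest-neighbour jumps.
If some configuration of~$\zeta n$ active particles on a segment of~$n$
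sites stabilizes with probability~$p$ without any particle leaving the
segment, then~$\zeta_c\geq p\zeta$.
\end{theorem}

\subsection{Main results}
\label{sec_results}

\begin{theorem}
\label{thm_locality}
Let~$G$ be a transitive graph of polynomial growth.
There exist~$a,\,C,\,R_0>0$ such that, for every~$R\geq R_0$, for every
transitive graph~$G'$ whose ball of radius~$R$ is isomorphic, as a rooted
graph, to that of~$G$, and for every sleep rate~$\lambda\in(0,\infty]$,
\[
\big|\zeta_c(G')-\zeta_c(G)\big|\ \leq\ \frac{C}{(\log R)^a}\,.
\]
In particular,~$\zeta_c(G_n)\to\zeta_c(G)$ whenever transitive
graphs~$G_n$ converge locally to~$G$.
\end{theorem}

For percolation, one must exclude graphs of linear growth, whose critical
probability is~$1$.
There is no such restriction here, and the case~$k=1$ is allowed in the
following immediate consequence.

\begin{corollary}
For~$1\leq k<d$ and~$\lambda\in(0,\infty]$, we have
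$\zeta_c\big(\Z^k\times(\Z/n\Z)^{d-k}\big)\to\zeta_c(\Z^d)$
as~$n\to\infty$.
\end{corollary}

We can also perturb the walk instead of the graph.
A stochastic kernel~$P$ on~$G$ is called \emph{admissible} if it is
symmetric, if~$P(x,y)>0$ exactly when~$x$ and~$y$ are neighbours, and if
the automorphisms of~$G$ which preserve~$P$ act transitively.

\begin{theorem}
\label{thm_continuity}
On a transitive graph of polynomial growth, the critical density is a
jointly continuous function of~$\lambda\in(0,\infty]$ and of the admissible
kernel~$P$, for the topology of pointwise convergence.
\end{theorem}

On~$\Z^d$, this applies to the symmetric jump distributions whose support
is a given finite generating subset of~$\Z^d\setminus\{0\}$.

Both theorems come from a finite-size criterion whose constants are
uniform in the graph.
Let~$\cC(\alpha,\kappa)$ be the class of pairs~$(G,P)$, with~$G$ transitive
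and~$P$ admissible, such that~$P\geq\alpha>0$ on the edges
and~$V(2r)\leq\kappa V(r)$ for all real~$r>0$.
Let~$u_N(x)$ be the number of jumps made from~$x$ when the ball~$B(o,N)$
is stabilized, the particles which leave it being removed.
Given an exponent~$a>0$, we write
\[
\gamma_N\ =\ (\log N)^{-a}
\qquad\text{and}\qquad
q(\zeta,N)\ =\ \PP_\zeta\Big(\max_x u_N(x)\leq\gamma_N N^2\Big)\,.
\]

\begin{theorem}
\label{thm_finite_size}
There exist~$a,\,c,\,C,\,N_0>0$, depending only on~$\alpha$ and~$\kappa$,
such that for all~$(G,P)\in\cC(\alpha,\kappa)$, all~$\lambda\in(0,\infty]$
and all~$N\geq N_0$,
\begin{align*}
0\leq\zeta\leq\zeta_c-C\gamma_N
&\quad\Longrightarrow\quad
q(\zeta,N)\ \geq\ 1-e^{-N^c}\,,\\
\zeta\geq\zeta_c+C\gamma_N
&\quad\Longrightarrow\quad
q(\zeta,N)\ \leq\ \PP_\zeta\big(u_N(o)\leq\gamma_N N^2\big)\ \leq\ e^{-N^c}\,.
\end{align*}
\end{theorem}

This is obtained by iterating the next statement, according to which a
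mere bias at small scales becomes a near certainty at a larger scale.
A \emph{family of scales for~$N$} is a set of at least~$\sqrt{\log N}$
powers of~$2$ lying in~$[N^{0.8},N^{0.9}]$.

\begin{proposition}
\label{prop_step}
There exist~$a,\,c,\,C_*,\,N_0>0$, depending only on~$\alpha$ and~$\kappa$,
such that the following holds for all~$(G,P)\in\cC(\alpha,\kappa)$,
all~$\lambda\in(0,\infty]$, all~$N\geq N_0$, all~$\zeta_0\in(0,2]$ and
every family of scales~$\cL$ for~$N$.
\begin{enumerate}[(i)]
\item If~$q(\zeta_0,\ell)\geq 1/2$ for all~$\ell\in\cL$,
then~$q(\zeta,N)\geq 1-e^{-N^c}$ whenever~$0\leq\zeta\leq\zeta_0-C_*\gamma_N$.
\item If~$q(\zeta_0,\ell)\leq 1/2$ for all~$\ell\in\cL$,
then~$\PP_\zeta\big(u_N(o)\leq\gamma_N N^2\big)\leq e^{-N^c}$
whenever~$\zeta\geq\zeta_0+C_*\gamma_N$.
\end{enumerate}
\end{proposition}

\subsection{Some perspectives}

Our results do not cover limit graphs of superpolynomial growth.
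In particular, we do not know whether the critical densities of transitive
graphs of large girth converge to that of the regular tree.
Theorem~\ref{thm_continuity} does not cover walks with a drift, nor jump
probabilities tending to~$0$.
Finally, we expect that the logarithmic bound of
Theorem~\ref{thm_locality} can be replaced by a negative power of~$R$.

\section{Sketches of the proofs}
\label{sec_sketch}

\subsection{Sketch of the proof of Proposition~\ref{prop_step}}

To prove Theorem~\ref{thm_forien}, Forien submits each block of a tiling
of~$\Z$ to the same test.
Forced moves serve to rebuild the test configuration wherever it is
needed, and a small loss of density pays for the blocks which fail.
We keep this scheme, the test being the event which
defines~$q(\zeta_0,\ell)$.

We rebuild the test configuration by forcing the particles to perform
independent random walks with well-chosen rates.
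This spends about~$\psi(x)$ jumps at each site~$x$, for a function~$\psi$
that we are free to choose, and turns a Poisson configuration of
intensity~$\mu$ into a Poisson configuration of intensity~$\mu+\Delta\psi$
(Lemma~\ref{lemma_forced}).
Hence the test can be run on top of any deterministic profile.
Changing the initial condition by a preliminary transport is also the
idea behind~\cite{RSZ19}.

On the line, the particles of a failed block are sent to the next block,
and the procedure is compared to a directed system.
This relies on the order of~$\Z$, and we replace it by a counting argument.
At one of the scales~$\ell\in\cL$, the odometer~$u_N$ is close, on most
blocks, to a smooth profile~$\phi$ taken from a short deterministic list
(Lemma~\ref{lemma_profiles}).
The list is so short that the tests have both outcomes in positive
proportion, simultaneously for all of its members.

In case~(i), a successful test in a region where~$\phi$ is high and
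concave would allow us to lower the odometer, contradicting the least
action principle.
So~$\phi$ is essentially subharmonic where it is high, and therefore it
is small.
In case~(ii), the odometer itself would make the test succeed in every
region where~$\phi$ is not strictly superharmonic.
Such regions are thus rare, and~$\phi(o)$ is large.

Several ingredients have relatives elsewhere.
Comparing solutions with local convex perturbations is standard in
stochastic homogenization~\cite{CSW05}, and finding a scale at which a
function is flat is the principle of quantitative
differentiation~\cite{Dor85}.
Gluing local supersolutions and counting surfaces were used for pinned
interfaces in~\cite{DDS11} and~\cite{DS12}, respectively.

\subsection{Obtaining the theorems}

Proposition~\ref{prop_step} shows that the density at
which~$q(\cdot,N)$ crosses~$1/2$ moves by~$O(\gamma_N)$ when~$N$ is
replaced with~$N^{1.05}$.
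These errors are summable along the iteration, so the crossing point
converges, at a rate which is uniform over~$\cC(\alpha,\kappa)$.
To identify the limit with~$\zeta_c$ we must pass from a small odometer to
fixation.
For this we surround a ball with a collar which absorbs what flows out of
it, in the spirit of the empty strips of~\cite{For24}.

\subsection{Faster growth}

Volume doubling is used to compare the logarithm of the number of profiles
with the number of disjoint blocks, and to go from an approximation in
mean square to a uniform approximation on most blocks.
Neither step survives on a graph of exponential growth.

\section{The site-wise representation of the model}

We use the site-wise construction of~\cite{RS12}, counting only the jumps.
Let~$\eta$ be the initial configuration.
Each site~$x$ carries instructions~$\xi_x(1),\,\xi_x(2),\ldots$ with
law~$P(x,\cdot)$, and Bernoulli variables~$s_x(0),\,s_x(1),\ldots$ with
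parameter~$\lambda/(1+\lambda)$, all independent.
The $i$-th jump from~$x$ goes to~$\xi_x(i)$, and~$s_x(i)=1$ means that a
sleep instruction lies between the $i$-th and the $(i+1)$-th jumps.

For a finite set~$B$, let~$\partial B$ be its outer vertex boundary and
let~$\bar B=B\cup\partial B$.
For~$v:\bar B\to\N$ and~$x\in B$, the number of particles at~$x$ after each
site~$y$ has made~$v(y)$ jumps is
\[
m^v(x)\ =\ \eta(x)-v(x)+\sum_{y}\#\big\{1\leq i\leq v(y)\,:\,\xi_y(i)=x\big\}\,.
\]
We call~$v$ a \emph{barrier on~$B$} if~$m^v(x)\leq s_x(v(x))$ for
all~$x\in B$.
A barrier remains a barrier if particles are removed from~$\eta$.

To stabilize a finite set~$\Lambda$, start from~$u=0$ and, as long as
some~$x\in\Lambda$ satisfies~$m^u(x)>s_x(u(x))$, increase~$u(x)$ by~$1$.
The numbers of particles stay non-negative, and the procedure almost
surely ends with a barrier~$u_\Lambda$, the \emph{odometer}, which vanishes
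outside~$\Lambda$.
The final configuration~$\sigma=m^{u_\Lambda}$ takes values in~$\{0,1\}$.
We need the following local form of the least action principle.

\begin{lemma}
\label{lemma_LAP}
Let~$B\subset\Lambda$ and let~$v$ be a barrier on~$B$ such
that~$v\geq u_\Lambda$ on~$\partial B$. Then~$v\geq u_\Lambda$ on~$B$.
\end{lemma}

\begin{proof}
Otherwise, consider the first step at which~$u$ is about to exceed~$v$ at
some~$x\in B$.
At that moment~$u(x)=v(x)$ and~$u\leq v$ on~$\bar B$,
so~$m^u(x)\leq m^v(x)\leq s_x(u(x))$, and the step is not allowed.
\end{proof}

It follows that~$u_\Lambda$ does not depend on the order of the steps, and
that it is non-decreasing in~$\eta$ and in~$\Lambda$.
We have~$u_N=u_{B(o,N)}$, and the probability of fixation
equals~$\PP_\zeta(\sup_N u_N(o)<\infty)$, see~\cite{RS12,ST18}.

\section{Estimates on the random walk}
\label{sec_walk}

Until the end of Section~\ref{sec_finite_size} we
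fix~$(G,P)\in\cC(\alpha,\kappa)$ and~$\lambda$.
All constants depend only on~$\alpha$ and~$\kappa$, the values of~$c$
and~$C$ may change from line to line, and~$N$ is assumed to be large.
We write~$D=\log_2\kappa$ and~$\Delta=P-\mathrm{Id}$, and we denote
by~$p_t$ both the semigroup~$e^{t\Delta}$ and its kernel.

\subsection{Volume and heat kernel}

By doubling, and by packing balls along a geodesic ray,
\begin{equation}
\label{volume}
c\,\frac Rr\ \leq\ \frac{V(R)}{V(r)}\ \leq\ C\Big(\frac Rr\Big)^D
\qquad(1\leq r\leq R)\,,
\end{equation}
and the upper bound also holds for~$r<1$.
Moreover, there exists~$\beta>0$ such that
\begin{equation}
\label{shell}
V(N)-V(N-r)\ \leq\ C(r/N)^\beta\,V(N)\qquad(1\leq r\leq N)\,.
\end{equation}
Indeed, call~$A(r)$ the left-hand side, for an integer~$r\leq N/3$.
If~$N-r<d(o,x)\leq N$, then~$B(x,3r)$ contains a ball of radius~$r/2$
included in~$B(o,N-r)\setminus B(o,N-3r)$, centred on a geodesic
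from~$x$ to~$o$.
Double counting gives~$A(r)V(r/2)\leq(A(3r)-A(r))V(3r)$,
so~$A(r)\leq(1-c)A(3r)$, and we iterate.

The graph also satisfies the Poincar\'e inequality
\[
\sum_{x\in B(o,r)}\big(f(x)-\bar f\,\big)^2
\ \leq\ Cr^2\sum_{x\sim y\in B(o,2r)}\big(f(x)-f(y)\big)^2\,,
\]
where~$\bar f$ is the mean of~$f$ on~$B(o,r)$.
To see this, join each pair of sites at distance at most~$2r$ by a uniform
geodesic.
Being amenable,~$G$ is unimodular~\cite{SW90}, so by mass transport each
site is used on average at most~$(2r+1)V(2r)$ times.
One concludes by the Cauchy--Schwarz inequality along the geodesics.

By Delmotte's theorem~\cite{Del99} (see also~\cite{Bar17}), doubling and
this inequality imply the parabolic Harnack inequality and Gaussian
estimates, with constants depending only on~$\alpha$ and~$\kappa$.
We use the following standard consequences, in which~$t\geq 1$ except
in~\eqref{diag}, where~$t>0$:
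\begin{align}
\label{diag}
&p_t(x,y)\leq C/V(\sqrt t)\quad\text{and}\quad p_t(x,x)\geq c/V(\sqrt t)\,,\\
\label{offdiag}
&p_t(x,y)\leq\tfrac12\,p_t(x,x)\qquad\text{if }d(x,y)\geq C\sqrt t\,,\\
\label{harnack}
&p_t(x,y)\leq C\,p_{2t}(x',y)\qquad\text{if }d(x,x')\leq\sqrt t\,.
\end{align}
Also, decreasing~$\beta$ if necessary, if~$|h|\leq 1$
and~$\partial_th=\Delta h$ on~$B(z,R)\times(0,R^2]$, then
\begin{equation}
\label{holder}
\big|h(x,R^2)-h(z,R^2)\big|\ \leq\ C\big(d(x,z)/R\big)^\beta\,.
\end{equation}

\subsection{Collars and the Green function}

\begin{lemma}
\label{lemma_collar}
There exists~$c_0\in(0,1)$ such that, for every site~$z$ and every large
enough~$r$, there is a function~$\chi_{z,r}:G\to[0,r^2]$
with~$|\Delta\chi_{z,r}|\leq 1$, which vanishes on~$B(z,c_0r)$ and is at
least~$c_0r^2$ outside~$B(z,r)$.
\end{lemma}

\begin{proof}
Let~$t=cr^2$, with~$c$ small enough for~\eqref{offdiag} to apply
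when~$d(x,y)>r$.
By transitivity, the vectors~$f_x=p_{t/2}(x,\cdot)/\sqrt{p_t(o,o)}$ have
norm~$1$ in~$\ell^2(G)$.
Let~$k_x(y)=\langle f_x,f_y\rangle=p_t(x,y)/p_t(o,o)\in[0,1]$.
The operator~$\Delta p_{t/2}$ has norm at most~$2/t$ on~$\ell^2(G)$,
so~$|\Delta p_t(x,\cdot)|\leq(2/t)\,p_{t/2}(o,o)$.
By~\eqref{diag}, this gives~$|\Delta k_x|\leq C/t$.
If~$x\sim y$ it follows that
\[
\|f_x-f_y\|^2\ =\ 2\big(1-k_x(y)\big)\ \leq\ \frac2\alpha\,|\Delta k_x(x)|
\ \leq\ \frac Ct\,,
\]
so~$k_z$ is~$C/\sqrt t$-Lipschitz.
Hence~$t\,(3/4-k_z)_+^2$ has a bounded Laplacian, vanishes
on~$B(z,c\sqrt t)$, and is at least~$t/16$ outside~$B(z,r)$.
A small multiple of this function has the required properties.
\end{proof}

From now on we write~$\Lambda=B(o,N)$ and~$n=V(N)$.
Functions on~$\Lambda$ are extended by~$0$.
We denote by~$Q_t\leq p_t$ the heat semigroup killed outside~$\Lambda$,
by~$\Gamma=\int_0^\infty Q_t\,dt$ the Green operator, and we
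let~$\tau=\Gamma\1_\Lambda$ be the mean exit time.

\begin{lemma}
\label{lemma_green}
We have~$\Gamma(x,y)\leq\Gamma(x,x)\leq CN$,~$\tau\leq CN^2$
and~$\tau(o)\geq c_0N^2$. For every~$Z\subset\Lambda$,
\[
\Gamma\1_Z\ \leq\ CN^2\big(|Z|/n\big)^{1/(1+D)}\,.
\]
\end{lemma}

\begin{proof}
The number~$\Gamma(x,x)$ is the effective resistance between~$x$ and the
complement of~$\Lambda$, which is at most~$(2N+1)/\alpha$.
By~\eqref{volume} and~\eqref{diag}, the walk is outside~$\Lambda$ at
time~$CN^2$ with probability at least~$1/2$, whence~$\tau\leq CN^2$.
Optional stopping applied to~$\chi_{o,N}$ gives~$\tau(o)\geq c_0N^2$.
Lastly,~$\Gamma\1_Z\leq s+\Gamma Q_s\1_Z\leq s+CN^2|Z|/V(\sqrt s)$ for
every~$s>0$, and we choose~$s=N^2(|Z|/n)^{1/(1+D)}$.
\end{proof}

\section{Proof of Proposition~\ref{prop_step}: from one scale to the next}

We let~$\omega=N^{1.55}$, and we say that an event is \emph{overwhelming}
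if it has probability at least~$1-e^{-N^c}$.
Since~$n\leq CN^D$, union bounds over the sites of~$\Lambda$ are harmless
for such events.

\subsection{Rebuilding the test configuration}

Given~$w:\bar B\to\N$, the \emph{system seen from~$w$} has initial
configuration~$m^w$ on~$B$, instructions~$\xi_x(w(x)+\cdot)$ and sleep
variables~$s_x(w(x)+\cdot)$.
A function~$v\geq 0$ is a barrier on~$B$ for this system if and only
if~$w+v$ is a barrier on~$B$ for the original one.

\begin{lemma}
\label{lemma_forced}
Let~$B$ be a ball of radius at most~$N$, let~$\psi:\bar B\to[0,N^2\log N]$,
and let~$\mu$ and~$\mu'=\mu+\Delta\psi$ be positive functions on~$B$.
Assume that~$\eta$ is a Poisson configuration of intensity~$\mu$ on~$B$.
On an enlarged probability space, there is a random~$w:\bar B\to\N$ such
that the system seen from~$w$ has the law of the model with Poisson
intensity~$\mu'$, and such that~$|w-\psi|\leq\omega$ on~$\bar B$ with
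overwhelming probability.
\end{lemma}

\begin{proof}
For~$t\in[0,1]$ let~$\mu_t=\mu+t\Delta\psi>0$.
Ignoring sleep, let each particle at~$x\in B$ jump at
rate~$\psi(x)/\mu_t(x)$, using the next instruction at~$x$, and remove it
if it leaves~$B$.
Let also each~$y\in\partial B$ read its next instruction at rate~$\psi(y)$,
creating a particle at the target if this target is in~$B$.
Let~$w(x)$ be the number of instructions read at~$x$ up to time~$1$.

The trajectories form a Poisson point process, with some intensity
measure~$\nu$.
The mean occupation numbers solve a linear differential equation,
and~$\mu_t$ is its solution, because with these occupation numbers each
site~$x\in\bar B$ emits at rate~$\psi(x)$ and~$P$ is symmetric.
Thus~$m^w$ is Poisson with intensity~$\mu'$ on~$B$, and~$\E w=\psi$.
The instructions are read without looking ahead, and the sleep variables
are not read at all, so the shifted sequences have their original law and
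are independent of~$m^w$.

On~$\partial B$ the variables~$w(y)$ are Poisson, and the bound is clear.
Let~$x\in B$ and let~$X$ be the number of jumps that a trajectory makes
from~$x$.
After each of these jumps, the conditional mean of the number of later
ones is at most~$CN$, by Lemma~\ref{lemma_green}.
Hence~$\int\binom Xj\,d\nu\leq(CN)^{j-1}\psi(x)$ for all~$j\geq 1$.
For~$\theta=\pm N^{-3/2}$,
expanding~$e^{\theta X}=\sum_j\binom Xj(e^\theta-1)^j$ gives
\[
\log\E\,e^{\theta(w(x)-\psi(x))}
\ =\ \int\big(e^{\theta X}-1-\theta X\big)\,d\nu
\ \leq\ C\theta^2N\psi(x)\ \leq\ C\log N\,.
\]
We conclude with Markov's inequality.
\end{proof}

We can therefore run the test on top of any profile.

\begin{lemma}
\label{lemma_transfer}
Let~$B$ be a ball of radius~$r\in[2,N]$, let~$H=\gamma_rr^2$,
let~$\zeta,\,\zeta_0>0$ and let~$\psi:\bar B\to[0,N^2\log N]$.
\begin{enumerate}[(a)]
\item If~$\zeta+\Delta\psi\leq\zeta_0$ on~$B$, then
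with~$\PP_\zeta$-probability at least~$q(\zeta_0,r)-e^{-N^c}$ there is a
barrier~$v$ on~$B$ with~$\psi-\omega\leq v\leq\psi+H+\omega$ on~$\bar B$.
\item If~$\zeta+\Delta\psi\geq\zeta_0$ on~$B$, then
the~$\PP_\zeta$-probability that there is a barrier~$v$ on~$B$
with~$\psi+\omega\leq v\leq\psi+H-\omega$ on~$\bar B$ is at
most~$q(\zeta_0,r)+e^{-N^c}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For~(a), add particles so as to raise the intensity
to~$\mu=\zeta_0-\Delta\psi\geq\zeta$, and apply Lemma~\ref{lemma_forced}.
The system seen from~$w$ has intensity~$\zeta_0$, so its odometer~$u_B$ is
at most~$H$ with probability~$q(\zeta_0,r)$. We take~$v=w+u_B$.

For~(b), apply Lemma~\ref{lemma_forced} with~$\mu=\zeta$.
If~$v$ exists and~$|w-\psi|\leq\omega$, then~$v-w$ takes values in~$[0,H]$
and is a barrier for the system seen from~$w$.
By Lemma~\ref{lemma_LAP}, the odometer of this system is at most~$H$.
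Its intensity being at least~$\zeta_0$, this has probability at
most~$q(\zeta_0,r)$.
\end{proof}

\subsection{Removing the noise from the odometer}

Let~$\cT$ be the set of functions~$U$ which vanish outside~$\Lambda$ and
satisfy~$|\Delta U|\leq 3$ on~$\Lambda$.

\begin{lemma}
\label{lemma_noise}
Let~$\zeta\in[0,3]$ and let~$\sigma$ be the final configuration
in~$\Lambda$. The function~$U=\Gamma(\zeta-\sigma)$ belongs to~$\cT$,
and~$|u_N-U|\leq\omega$ on~$\Lambda$ with overwhelming probability.
\end{lemma}

\begin{proof}
The first claim holds because~$\Delta U=\sigma-\zeta$.
Fix~$x\in\Lambda$ and let~$g=\Gamma(x,\cdot)$.
By Lemma~\ref{lemma_green} we have~$g\leq CN$ and~$\sum_yg(y)^2\leq CN^3$.
The Chernoff bound for Poisson variables then shows
that~$|\Gamma(\eta-\zeta)(x)|\leq\omega/2$ with overwhelming probability.

Condition on~$\eta$ and on the sleep variables, and stabilize~$\Lambda$ one
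jump at a time.
Stop if some site has made~$J$ jumps,
where~$J=\lfloor 3\max\tau+\omega\rfloor+1\leq CN^2$.
If~$u^k$ and~$m^k$ are the odometer and the configuration after~$k$ steps,
then
\[
M_k\ =\ u^k(x)+\sum_{y\in\Lambda}g(y)\,m^k(y)
\]
is a martingale, since~$\Delta g=-\1_{\{x\}}$ on~$\Lambda$.
Its increments are bounded by~$1+1/\alpha$, because a unit current flow
carries at most one unit through each edge.
Its predictable quadratic variation is at most
\[
J\sum_{y,y'}P(y,y')\big(g(y')-g(y)\big)^2\ =\ 2J\,\Gamma(x,x)\ \leq\ CN^3\,.
\]
By Freedman's inequality~\cite{Fre75},~$\sup_k|M_k-M_0|\leq\omega/2$ with
overwhelming probability.
When these bounds hold for all~$x$, we
have~$u^k(x)\leq M_k\leq\zeta\tau(x)+\omega<J$, so the procedure is not
stopped before the end.
The final value~$u_N(x)+\Gamma\sigma(x)$ is then within~$\omega$
of~$\zeta\tau(x)$.
\end{proof}

\subsection{A short list of profiles}

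The next lemma is deterministic.

\begin{lemma}
\label{lemma_profiles}
There exists~$b\in(0,1)$ such that the following holds
with~$\eps=(\log N)^{-b}$.
For every family of scales~$\cL$ for~$N$, there are finite
sets~$(\Phi_\ell)_{\ell\in\cL}$ of functions~$\phi$ which vanish
outside~$\Lambda$ and satisfy~$|\Delta\phi|\leq 9$ on~$\Lambda$, with
\begin{equation}
\label{entropy}
|\Phi_\ell|\ \leq\ \exp\big(\eps n/V(3\ell)\big)\,,
\end{equation}
such that for every~$U\in\cT$ there are~$\ell\in\cL$
and~$\phi\in\Phi_\ell$ with the following properties.
We have~$|U-\phi|\leq\eps N^2$ on~$\Lambda$, and all but at most~$\eps n$
sites~$z\in\Lambda$ are \emph{regular}, meaning
that~$B(z,\ell+1)\subset\Lambda$ and that, on this ball,
\begin{equation}
\label{regular}
|U-\phi|\leq\eps\ell^2\,,\qquad
|\Delta\phi-\Delta\phi(z)|\leq\eps\,,\qquad
|\phi-\phi(z)|\leq\eps N^2\,.
\end{equation}
\end{lemma}

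\begin{proof}
Let~$A=D+8+4/\beta$ and~$b=1/(4A+4D+16)$, and
write~$\theta=\eps^{D+3}$ and~$K=\eps^{-A}$.
For large~$N$ we have~$|\cL|\geq 27K^2/\theta^2$.
We use the norm~$\|h\|^2=n^{-1}\sum_\Lambda h^2$, and we denote
by~$(\mu_k)$ the eigenvalues of~$-\Delta$ on~$\Lambda$ with zero boundary
values.
Bounding the trace of~$Q_{1/\mu}$ with~\eqref{diag} gives
\[
\mathcal N(\mu)\ :=\ \#\{k\,:\,\mu_k\leq\mu\}\ \leq\ Cn/V(\mu^{-1/2})\,.
\]

\emph{The list.}
For~$\ell\in\cL$ let~$t=K\ell^2$,~$\rho=\theta\ell^2$
and~$R_\ell=2Q_t-Q_{2t}$.
Let~$\Phi_\ell$ be a maximal $\rho$-separated subset of~$R_\ell\cT$ for
the norm~$\|\cdot\|$.
Since~$R_\ell$ commutes with~$\Delta$, every~$\phi\in R_\ell\cT$
satisfies~$|\Delta\phi|\leq 9$ and~$\|\Delta^2\phi\|\leq 3/t$.
Hence~$\Phi_\ell$ lies in an ellipsoid with semi-axes~$a_k=3/(t\mu_k^2)$.

Project on the axes with~$a_k>\rho/4$.
The projected points are $\rho/2$-separated, and the balls of
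radius~$\rho/4$ around them are contained in twice the projected ellipsoid.
Comparing volumes, and writing~$\mu_*=\sqrt{24/(t\rho)}$, we obtain
\[
\log|\Phi_\ell|\ \leq\ \sum_k\log_+\frac{8a_k}\rho
\ =\ 2\int_0^{\mu_*}\mathcal N(\mu)\,\frac{d\mu}\mu
\ \leq\ \frac{Cn}{V(\mu_*^{-1/2})}
\ \leq\ \frac{Cn\,(K\theta)^{-1/4}}{V(3\ell)}\,,
\]
where the last two steps use the lower bound in~\eqref{volume}
and~$\mu_*^{-1/2}=\ell\,(K\theta/24)^{1/4}$.
As~$K\theta\geq\eps^{-5}$, this proves~\eqref{entropy}.

\emph{The choice of the scale.}
Let~$U\in\cT$ and let~$(g_k)$ be the coordinates of~$\Delta U$ in an
orthonormal eigenbasis, so that~$\sum g_k^2\leq 9$.
Since~$U-R_\ell U=(\mathrm{Id}-Q_t)^2U$, we have
\[
\frac{\|U-R_\ell U\|^2}{K^2\ell^4}\ =\ \sum_kF(K\ell^2\mu_k)^2\,g_k^2\,,
\qquad
F(s)=\frac{(1-e^{-s})^2}s\leq\min\Big(s,\frac1s\Big)\,.
\]
The scales being distinct powers of~$2$, we
have~$\sum_\ell F(K\ell^2\mu)^2\leq 3$ for every~$\mu>0$.
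Hence some~$\ell\in\cL$
satisfies~$\|U-R_\ell U\|\leq K\ell^2\sqrt{27/|\cL|}\leq\theta\ell^2$.
By maximality, there is~$\phi\in\Phi_\ell$ such that~$h=U-\phi$
satisfies~$\|h\|\leq 2\theta\ell^2$.

\emph{Pointwise bounds.}
Since~$|\Delta h|\leq 12$ on~$\Lambda$, for every~$s>0$ we have
\begin{equation}
\label{interpolation}
|h|\ \leq\ 12s+|Q_sh|\ \leq\ 12s+p_s|h|\,.
\end{equation}
With~$s=\eps N^2/24$, we
get~$p_s|h|\leq C(n/V(\sqrt s))^{1/2}\|h\|\leq C\eps^{-D/4}\theta\ell^2$,
and therefore~$|h|\leq\eps N^2$.

Take now~$s=\eps\ell^2/24$.
If~$|h(x)|>\eps\ell^2$, then~\eqref{interpolation} and~\eqref{harnack} show
that~$B(x,\sqrt s)$ is contained in the set~$Y=\{p_{2s}|h|\geq c\eps\ell^2\}$.
As~$p_{2s}$ is a contraction of~$\ell^2(G)$, we
have~$|Y|\leq C(\theta/\eps)^2n$.
If~$z$ is within distance~$\ell+1$ of such a site~$x$, then~$B(z,3\ell)$
contains at least~$V(\sqrt s)$ points of~$Y$.
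By double counting, the number of these sites~$z$ is at most
\[
|Y|\,V(3\ell)/V(\sqrt s)\ \leq\ C\theta^2\eps^{-2-D/2}\,n\ \leq\ \eps n/2\,.
\]
All the other sites satisfy the first bound in~\eqref{regular}.

By~\eqref{shell}, all but~$\eps n/2$ sites~$z\in\Lambda$
satisfy~$B(z,N^{0.99})\subset\Lambda$. Let~$z$ be one of them.
We have~$\Delta\phi=(2Q_t-Q_{2t})g$ for some~$|g|\leq 3$,
and~$\sqrt t\leq N^{0.99}$.
Thus~\eqref{holder} bounds the oscillation of~$\Delta\phi$
on~$B(z,\ell+1)$ by~$CK^{-\beta/2}\leq\eps$.
Finally, for~$s=N^{1.9}$ we have~$|\phi-Q_s\phi|\leq 9s$
and~$|\phi|\leq 9\tau\leq CN^2$.
Thus~\eqref{holder} bounds the oscillation of~$\phi$ on this ball
by~$18s+CN^2(\ell/\sqrt s)^\beta\leq\eps N^2$.
\end{proof}

\subsection{Testing all the profiles at once}

\begin{lemma}
\label{lemma_counting}
For each~$\ell\in\cL$ and~$\phi\in\Phi_\ell$, let a deterministic set of
\emph{marked} sites of~$\Lambda$ be given.
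For each marked site~$z$, let~$E_z$ be an event of probability at
most~$3/5$ which depends only on the variables attached
to~$B(z,\ell+1)$.
Then, with overwhelming probability, the following holds for all~$\ell$
and~$\phi$: if~$E_z$ fails for at most~$\eps n$ marked sites, then there
are at most~$20\eps n$ marked sites.
\end{lemma}

\begin{proof}
Fix~$\ell$ and~$\phi$ with~$M>20\eps n$ marked sites, and let~$X$ be the
number of those for which~$E_z$ fails.
Colour the sites with~$m=V(3\ell)$ colours so that sites of the same colour
are at distance more than~$3\ell$.
The events of a given colour are independent, so H\"older's inequality
gives~$\E\,2^{-X/m}\leq(4/5)^{M/m}$. Hence
\[
\PP(X\leq\eps n)\ \leq\ \big(2\,(4/5)^{20}\big)^{\eps n/m}
\ \leq\ e^{-3\eps n/m}\,.
\]
We sum over~$\phi$ using~\eqref{entropy}, and then over~$\ell$, noting
that~$n/m\geq cN^{0.1}$ by~\eqref{volume}.
\end{proof}

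\subsection{Conclusion}

We now fix~$a=b/(2+2D)$ and~$C_*=1+6/c_0$, and we write~$\gamma=\gamma_N$.
For~$\ell\in\cL$ we have
\begin{equation}
\label{margins}
\gamma\leq\gamma_\ell\leq 2\gamma
\qquad\text{and}\qquad
\eps\ell^2+2\omega\ \leq\ \gamma\ell^2/4\,,
\end{equation}
because~$\eps\leq\gamma^2$ and~$\ell^2\geq N^{1.6}$.
Moreover, by Lemma~\ref{lemma_green},
\begin{equation}
\label{small_set}
|Z|\leq 21\eps n\quad\Longrightarrow\quad\Gamma\1_Z\leq C\gamma^2N^2\,.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop_step}~(i)]
By monotonicity we may assume that~$\zeta=\zeta_0-C_*\gamma>0$.
Given~$\ell\in\cL$ and~$\phi\in\Phi_\ell$, mark~$z$ if the
ball~$B=B(z,\ell)$ satisfies~$\bar B\subset\Lambda$, if~$\Delta\phi\leq\gamma$
on~$B$ and if~$\phi\geq 4\gamma\ell^2$ on~$\bar B$.
For a marked site, consider
\[
\psi\ =\ \phi-4\gamma\ell^2+\frac{6\gamma}{c_0}\,\chi_{z,\ell}\,.
\]
This function takes values in~$[0,N^2\log N]$ on~$\bar B$,
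and~$\zeta+\Delta\psi\leq\zeta_0$ on~$B$.
Let~$E_z$ be the event that there is \emph{no} barrier~$v$ on~$B$
with~$\psi-\omega\leq v\leq\psi+2\gamma\ell^2+\omega$ on~$\bar B$.
By Lemma~\ref{lemma_transfer}~(a), it has probability at most~$3/5$.

Assume that the conclusions of Lemmas~\ref{lemma_noise}
and~\ref{lemma_counting} hold, and let~$\ell$ and~$\phi$ be associated
with~$U=\Gamma(\zeta-\sigma)$ by Lemma~\ref{lemma_profiles}.
We claim that~$E_z$ occurs at every regular marked site.
Indeed, we have~$|u_N-\phi|\leq\eps\ell^2+\omega$ on~$\bar B$.
If~$v$ existed, then by~\eqref{margins} we would have
\[
v\ \geq\ \phi+2\gamma\ell^2-\omega\ \geq\ u_N\quad\text{on }\partial B\,,
\qquad
v(z)\ \leq\ \phi(z)-2\gamma\ell^2+\omega\ <\ u_N(z)\,,
\]
in contradiction with Lemma~\ref{lemma_LAP}.
Therefore there are at most~$20\eps n$ marked sites, and the set~$Z$ of
sites which are marked or not regular satisfies~$|Z|\leq 21\eps n$.

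Let~$z\in\Lambda\setminus Z$ be such that~$\phi(z)>2\eps N^2$.
By~\eqref{regular}, we have~$\phi\geq\eps N^2\geq 4\gamma\ell^2$
on~$B(z,\ell+1)$.
As~$z$ is not marked,~$\Delta\phi$ exceeds~$\gamma$ somewhere
in~$B(z,\ell)$, and so~$\Delta\phi(z)\geq\gamma-\eps\geq 0$.
It follows that~$\phi-9\,\Gamma\1_Z$ is subharmonic on the
set~$\{\phi>2\eps N^2\}$, outside of which it is at most~$2\eps N^2$.
The maximum principle and~\eqref{small_set} yield
\[
u_N\ \leq\ \phi+\eps N^2+\omega\ \leq\ 3\eps N^2+9\,\Gamma\1_Z+\omega
\ \leq\ C\gamma^2N^2\ \leq\ \gamma N^2\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_step}~(ii)]
By monotonicity we may assume that~$\zeta=\zeta_0+C_*\gamma\leq 3$.
The test profiles have to be non-negative, so we first lift the whole
system.
Let~$S=\frac12N^2\log N$, and apply Lemma~\ref{lemma_forced} in~$\Lambda$
with~$\psi\equiv S$ and~$\mu=\mu'=\zeta$.
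Let~$u$ be the odometer in~$\Lambda$ of the system seen from~$w$, and
let~$U\in\cT$ be the corresponding function of Lemma~\ref{lemma_noise}.
Then~$u$ has the law of~$u_N$, the function~$w+u$ is a barrier
on~$\Lambda$ for the original system, and with overwhelming probability
\begin{equation}
\label{lifted}
|u-U|\leq\omega\qquad\text{and}\qquad|w+u-S-U|\leq 2\omega
\qquad\text{on }\Lambda\,.
\end{equation}

Given~$\ell\in\cL$ and~$\phi\in\Phi_\ell$, mark~$z$ if~$B=B(z,\ell)$
satisfies~$\bar B\subset\Lambda$ and if~$\Delta\phi\geq-C_*\gamma$ on~$B$.
Let~$E_z$ be the event that the original system has a barrier~$v$ on~$B$
with~$|v-S-\phi|\leq\gamma\ell^2/4$ on~$\bar B$.
By Lemma~\ref{lemma_transfer}~(b), applied
to~$\psi=S+\phi-\gamma\ell^2/2$, it has probability at most~$3/5$.

Assume that~\eqref{lifted} and the conclusion of
Lemma~\ref{lemma_counting} hold, and let~$\ell$ and~$\phi$ be associated
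with~$U$ by Lemma~\ref{lemma_profiles}.
At a regular marked site, the barrier~$w+u$ realizes~$E_z$,
by~\eqref{margins}.
So the set~$Z$ of sites which are marked or not regular again
satisfies~$|Z|\leq 21\eps n$.
On~$\Lambda\setminus Z$ we have~$-\Delta\phi\geq C_*\gamma-\eps$, and
on~$Z$ we have~$-\Delta\phi\geq-9$.
Hence, by Lemma~\ref{lemma_green} and~\eqref{small_set},
\[
\phi(o)\ \geq\ (C_*\gamma-\eps)\,\tau(o)-10\,\Gamma\1_Z(o)
\ \geq\ 6\gamma N^2-C\gamma^2N^2\,,
\]
and we conclude that~$u(o)\geq\phi(o)-\eps N^2-\omega>\gamma N^2$.
\end{proof}

\section{Proof of Theorem~\ref{thm_finite_size}: the finite-size criterion}
\label{sec_finite_size}

\subsection{Convergence of the finite-volume thresholds}

The function~$q(\cdot,N)$ is continuous and non-increasing,
with~$q(0,N)=1$.
For~$\zeta=2$, Lemma~\ref{lemma_noise}
gives~$u_N(o)\geq\tau(o)-\omega>\gamma_NN^2$ with overwhelming probability.
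Thus, for all large~$N$ we can choose~$z_N\in(0,2)$
with~$q(z_N,N)=1/2$.

For a large integer~$M$, let~$\bar z_M$ be a median of the
numbers~$z_\ell$, where~$\ell$ runs over the powers of~$2$
in~$[M^{0.85},M^{0.9}]$.
At least half of these scales satisfy~$q(\bar z_M,\ell)\geq 1/2$, and at
least half satisfy~$q(\bar z_M,\ell)\leq 1/2$.
For every~$N\in[M,M^{1.05}]$, each of these two sets is a family of scales
for~$N$.
Both parts of Proposition~\ref{prop_step} therefore apply
with~$\zeta_0=\bar z_M$, and they give
\begin{equation}
\label{cauchy}
|z_N-\bar z_M|\ \leq\ C_*\gamma_M\qquad(M\leq N\leq M^{1.05})\,.
\end{equation}
Along the sequence defined by~$M_0=M$
and~$M_{k+1}=\lfloor M_k^{1.05}\rfloor$, the numbers~$\gamma_{M_k}$
decrease geometrically.
Hence~\eqref{cauchy} shows that~$z_N$ converges to a limit~$\zeta_*$, and
that~$|\bar z_M-\zeta_*|\leq C\gamma_M$.
Applying Proposition~\ref{prop_step} once more, with~$\zeta_0=\bar z_N$, we
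obtain the two implications of Theorem~\ref{thm_finite_size}
with~$\zeta_*$ in place of~$\zeta_c$.

\subsection{Identification of the limit}

If~$\zeta>\zeta_*$, the second implication shows that~$u_N(o)\to\infty$
almost surely, so the system does not fixate.
Hence~$\zeta_c\leq\zeta_*$.

Let now~$0<\zeta<\zeta+\delta<\zeta_*$.
We apply Lemma~\ref{lemma_transfer}~(a)
with~$B=B(o,N)$,~$\psi=\delta\chi_{o,N}$ and~$\zeta_0=\zeta+\delta$.
By the first implication and the Borel--Cantelli lemma, almost surely, for
all large~$N$ there is a barrier~$v_N$ on~$B(o,N)$ such that
\[
v_N\geq\delta c_0N^2-N^{1.55}\ \text{ on }\partial B(o,N)\,,
\qquad
v_N\leq\gamma_NN^2+N^{1.55}\ \text{ on }B(o,c_0N)\,.
\]
Fix an integer~$L\geq 2/c_0$ and let~$N_j=L^j$.
Since~$\gamma_N\to 0$, there is an almost surely finite~$j_0$ such
that~$v_{N_{j+1}}\leq v_{N_j}$ on~$\partial B(o,N_j)$ for all~$j\geq j_0$.
Let~$k\geq j_0$.
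By Lemma~\ref{lemma_LAP} we have~$u_{N_k}\leq v_{N_k}$ on~$B(o,N_k)$.
The same lemma and a downward induction then give~$u_{N_k}\leq v_{N_j}$
on~$B(o,N_j)$ for all~$j_0\leq j\leq k$.
In particular~$\sup_ku_{N_k}(o)\leq v_{N_{j_0}}(o)<\infty$, so the system
fixates almost surely.
Thus~$\zeta_c\geq\zeta_*$, which completes the proof of
Theorem~\ref{thm_finite_size}.\qed

\section{Proof of Theorems~\ref{thm_locality} and~\ref{thm_continuity}}

\subsection{Locality}

We use the fact that doubling at one large scale persists at all larger
scales.
It is due to Breuillard and Tointon for Cayley graphs, and to Tessera and
Tointon in general.

\begin{theorem}[\cite{BT16,TT21}]
\label{thm_TT}
For every~$K\geq 1$ there exist~$r_0$ and~$K'$ such that, if a transitive
graph satisfies~$V(3r)\leq KV(r)$ for one integer~$r\geq r_0$,
then~$V(2s)\leq K'V(s)$ for all~$s\geq r$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm_locality}]
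Since~$G$ has polynomial growth, there exists~$K$ such
that~$V(3r)\leq KV(r)$ for infinitely many integers~$r$.
Fix one of them with~$r\geq r_0(K)$.
If~$G'$ has the same ball of radius~$R\geq 3r$ as~$G$, then
Theorem~\ref{thm_TT} applies to both graphs, and the scales below~$r$ are
controlled by their common degree.
Hence both simple random walks belong to a class~$\cC(\alpha,\kappa)$ which
depends only on~$G$.

Let~$N=R-1$, assumed to be at least~$N_0$.
The function~$q(\cdot,N)$ is the same for the two graphs.
If we had~$\zeta_c(G')>\zeta_c(G)+2C\gamma_N$, then
at~$\zeta=\zeta_c(G)+C\gamma_N$ Theorem~\ref{thm_finite_size} would
give~$q(\zeta,N)<1/2$ for~$G$ and~$q(\zeta,N)>1/2$ for~$G'$.
Exchanging the roles of the two graphs, we conclude
that~$|\zeta_c(G')-\zeta_c(G)|\leq 2C\gamma_{R-1}$.
\end{proof}

\subsection{Continuity in the jump distribution}

\begin{proof}[Proof of Theorem~\ref{thm_continuity}]
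Let~$(P_k,\lambda_k)\to(P,\lambda)$, and denote by~$\zeta_c^k$ and~$q_k$
the quantities associated with~$(P_k,\lambda_k)$.
The graph is doubling, as we have just seen.
By transitivity, the smallest positive entry of an admissible kernel is
attained at~$o$, so all these kernels belong to one
class~$\cC(\alpha,\kappa)$.

Fix~$N\geq N_0$.
Given~$\eta$, the event which defines~$q(\zeta,N)$ depends on finitely many
instructions and sleep variables, so~$q_k(\zeta,N)\to q(\zeta,N)$ for
every~$\zeta$.
At~$\zeta=\zeta_c+C\gamma_N$ we thus have~$q_k(\zeta,N)<1/2$ for large~$k$,
which forces~$\zeta_c^k\leq\zeta_c+2C\gamma_N$ by
Theorem~\ref{thm_finite_size}.
In the same way, using~$\zeta=\zeta_c-C\gamma_N$ if this number is
positive, we get~$\zeta_c^k\geq\zeta_c-2C\gamma_N$ for large~$k$.
Letting~$N\to\infty$ concludes the proof.
\end{proof}

\end{document}
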